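\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks
\title[Phaseless and fixed angle scattering]{Lipschitz stability for the fractional Helmholtz equation from the intensities of at most three plane waves}
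\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a smooth compactly supported potential of arbitrary size in the three-dimensional fractional Helmholtz equation from multifrequency data with very few incident directions.
For every order $0<\alpha<1$, the intensities generated by three plane waves in an exterior annulus determine the potential with Lipschitz stability, up to a remainder that decays faster than any power of the largest measured wavenumber.
For $\alpha>1/2$ one plane wave is enough, and the estimate is two-sided.
When $\alpha$ is irrational, the same estimates hold for the far-field pattern, and one incident direction gives uniqueness throughout $0<\alpha<1$.
For every order we also determine a bounded measurable refractive index and potential from far-field data with any infinite set of incident directions.
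The proofs combine geometric optics, interference with the incident wave, and continuation of the wavenumber to a ray on which the equation is elliptic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fractional powers of the Laplacian describe waves with a nonlocal dispersion law.
They appear in Laskin's quantum mechanics of L\'evy paths \cite{La} and in the interaction of a photon with two-level atoms \cite{CLN}.
A detector usually records intensities and not phases, and a target can often be illuminated from only a few sides.
This paper asks how stably a potential is determined under both restrictions.

Let $0<\alpha<1$, $k>0$ and $d\in\Sph$, and let $V$ be real and compactly supported.
The total field $u=u(x,d,k)$ solves
\begin{equation}\label{eq:model}
(-\Delta)^\alpha u-k^{2\alpha}u+Vu=0\quad\text{in }\R^3,\qquad u=e^{ikx\cdot d}+u^s,
\end{equation}
where $u^s$ satisfies the Sommerfeld radiation condition.
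As $\rho\to\infty$,
\begin{equation}\label{eq:far}
u^s(\rho\theta)=-\frac{k^{2-2\alpha}}{4\pi\alpha}\frac{e^{ik\rho}}{\rho}u^\infty(\theta,d,k)+O(\rho^{-2}),\qquad
u^\infty=\int e^{-ik\theta\cdot y}Vu\dd y.
\end{equation}
We call $u^\infty$ the far-field pattern and $|u|^2$ the intensity.

The outgoing Green function and the radiation condition were analyzed by Zilberberg, Cakoni and Vogelius \cite{ZCV}.
Qiu, Xu and Zhao \cite{QXZ} proved that \eqref{eq:model} is well posed at all high frequencies, with uniform resolvent bounds.
Geometric optics solutions were constructed by Covi, de Hoop and Salo \cite{CDS} and in \cite{QXZ}.

Inverse problems for $(-\Delta)^\alpha+V$ were first studied with exterior Dirichlet-to-Neumann data \cite{GSU,GRSU}.
For scattering data, Das, Ghosh and Ma \cite{DGM} proved uniqueness for $\alpha>3/4$ from the far-field pattern for all incident directions and all large $k$.
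They list the fixed angle problem, in which only one $d$ is used, as open.
Zilberberg \cite{Zi} reconstructed the support of an inhomogeneity of the refractive index.
Covi et al.\ \cite{CLN} proved uniqueness from high-frequency intensities in a half Laplacian model, using all incident directions or all sources in an open set.
The closest work, and our starting point, is \cite{QXZ}.
It gives an increasing stability estimate for $C^4$ potentials and every $0<\alpha<1$, from the complex scattered fields of all incident directions.
Three questions are left open there: fewer incident directions, phaseless measurements, and weaker regularity.

For the classical equation $\alpha=1$, generic uniqueness at a fixed angle is due to Stefanov \cite{St}.
Rakesh and Salo \cite{RS} obtained uniqueness and stability from two opposite directions.
Their Carleman estimates rely on locality and have no evident fractional counterpart.

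We now state the results.
Fix $0<r<r_1<R$ and a sequence $(M_m)_{m\ge0}$ of positive numbers, and put
\[
A=\{r_1<|x|<R\},\qquad
\cV=\{V\in C^\infty(\R^3;\R):\ \supp V\subset\overline{B_r},\ \norm V_{C^m}\le M_m\text{ for all }m\}.
\]
No smallness is assumed.
A set $\cD\subset\Sph$ is called \emph{admissible} if
\begin{itemize}
\item $\cD$ consists of three linearly independent directions, or
\item $\alpha>1/2$ and $\cD$ consists of one direction.
\end{itemize}
For two potentials with fields $u_1,u_2$ and a band $[K_0,K]$, define
\begin{equation}\label{eq:eps}
\begin{split}
\eps_{\rm int}^2&=\sum_{d\in\cD}\int_{K_0}^Kk^{4\alpha-4}\bigl\lVert|u_1|^2-|u_2|^2\bigr\rVert_{L^2(A)}^2\dd k,\\
\eps_{\rm far}^2&=\sum_{d\in\cD}\int_{K_0}^K\norm{u_1^\infty-u_2^\infty}_{L^2(\Sph)}^2\dd k.
\end{split}
\end{equation}
The weight in $\eps_{\rm int}$ removes the factor $k^{2-2\alpha}$ in \eqref{eq:far}.

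Our main theorem treats the first two questions of \cite{QXZ} at the same time.

\begin{theorem}\label{thm:int}
Let $0<\alpha<1$ and let $\cD$ be admissible.
There are $K_0,C>0$, and constants $C_s$ for $s>0$, such that
\begin{equation}\label{eq:main}
\norm{V_1-V_2}_{H^{-1}(\R^3)}\le C\eps_{\rm int}+C_sK^{-s}
\end{equation}
for all $V_1,V_2\in\cV$, all $K\in[K_0+1,\infty]$ and all $s>0$.
The constants do not depend on $K$, and the last term is absent when $K=\infty$.
If $\alpha>1/2$, then also $\eps_{\rm int}\le C\norm{V_1-V_2}_{H^{-1}}$.
\end{theorem}

Thus, for $\alpha>1/2$, the map from $V$ to the intensity of a single plane wave is bi-Lipschitz on $\cV$.
By interpolation, \eqref{eq:main} gives H\"older stability in every $C^m$ norm, with any exponent less than one.

For one direction the far-field pattern depends on three variables, as does $V$.
The next theorem solves this formally determined problem for smooth potentials and almost every order.
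Here and in Theorem~\ref{thm:rough}, equality of data on an interval of wavenumbers is required only outside the discrete set where a direct problem fails to be uniquely solvable.

\begin{theorem}\label{thm:far}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] Let $\alpha$ be irrational, $V_1,V_2\in C_c^\infty(\R^3;\R)$ and $d\in\Sph$.
If $u_1^\infty(\theta,d,k)=u_2^\infty(\theta,d,k)$ for $\theta$ in a nonempty open set and $k$ in a nonempty open interval, then $V_1=V_2$.
\item[(ii)] If $\alpha$ is irrational, Theorem~\ref{thm:int} holds with $\eps_{\rm far}$ in place of $\eps_{\rm int}$.
\item[(iii)] Let $\alpha$ be arbitrary, and let $d_1,d_2,\dots$ be distinct directions with $d_1,d_2,d_3$ linearly independent.
There is $n$, depending on $\cV$, such that \eqref{eq:main} holds with $\eps_{\rm far}$ and $\cD=\{d_1,\dots,d_n\}$.
\end{enumerate}
\end{theorem}

The last theorem concerns uniqueness for rough coefficients, and includes the inverse medium problem for the model of \cite{ZCV,Zi}.
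Replace $V$ in \eqref{eq:model} and \eqref{eq:far} by $V-k^{2\alpha}q$, so that $1+q$ is the refractive index.

\begin{theorem}\label{thm:rough}
Let $0<\alpha<1$.
For $j=1,2$, let $q_j,V_j\in L^\infty(\R^3;\R)$ have compact support, with $\operatorname{ess\,inf}(1+q_j)>0$.
Suppose that the far-field patterns agree for $d$ in an infinite set, $\theta$ in a nonempty open set and $k$ in a nonempty open interval.
Then $q_1=q_2$ and $V_1=V_2$.
\end{theorem}

The stability proof has two parts, following a scheme familiar from the work of Stefanov and Uhlmann \cite{SU}.
First, high frequencies control $V_1-V_2$ up to a compact error.
With three directions we can avoid forward scattering, and the large phase corrections that occur for $\alpha<1/2$ are absorbed by a change of variables.
With one direction we must use forward scattering, and causality of the Born term replaces the missing phase.
The use of the incident wave as a reference is the principle of holography; see Novikov \cite{No} and \cite{CLN}.

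Second, the compact error is removed by an injectivity argument, and here the fractional order is essential.
For intensities we use the algebraic tail of the Green function.
This is a form of the nonlocal unique continuation behind \cite{GSU,GRSU}.
For far fields we continue $k$ to the ray $\arg k=\pi$.
This continuation is used in \cite[Section 4.3]{QXZ} to propagate smallness, whereas we evaluate the data on the ray.
There the plane waves are bounded and $k^{2\alpha}$ lies off the spectrum, so the Born series converges.
Its nonlinear terms carry noninteger powers of $k$ when $\alpha$ is irrational, which separates them from the linear term.
A nonresonance condition on exponents plays a related role in the entanglement principle of \cite{FKU}.

The results have limits.
We do not prove stability from one direction for $\alpha\le1/2$, or far-field uniqueness from one direction for rational $\alpha$.
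Our stability estimates assume more smoothness than \cite{QXZ}, and they do not quantify the gain from analytic continuation at fixed $K$.
Their constants come from a compactness argument.

Section~\ref{sec:direct} collects facts on the direct problem, and Section~\ref{sec:go} constructs geometric optics approximations to all orders.
Section~\ref{sec:unique} proves the injectivity statements, Theorem~\ref{thm:far}(i) and Theorem~\ref{thm:rough}.
Section~\ref{sec:stability} proves the stability estimates, and Section~\ref{sec:conclusion} concludes.

We write $\mu=2\alpha$, $D=-i\nabla$, $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, and $\norm\cdot_s$ for the norm of $H^s(\R^3)$.
Integrals against distributions denote the bilinear pairing.
All constants are uniform over $\cV$ and over the directions $d,\theta$.

\section{Direct scattering problem}\label{sec:direct}

\subsection{Green function and resolvent bounds}

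Let $\cR_0(k)=((-\Delta)^\alpha-k^\mu-i0)^{-1}$.
The direct problem is equivalent to the Lippmann--Schwinger equation $u=e^{ikx\cdot d}-\cR_0(k)(Vu)$.
We quote the following results from \cite[Lemma 2.1, Theorem 2.2 and Lemma 2.4]{QXZ}.

\begin{proposition}\label{prop:quoted}
Let $\chi\in C_c^\infty(\R^3)$.
\begin{enumerate}
\item[(a)] $\cR_0(k)$ is convolution with $G_k=\alpha^{-1}k^{2-\mu}\Phi_k+J_k$, where
\[
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad
J_k(x)=\frac{\sin\pi\alpha}{4\pi^2|x|}\int_0^\infty\frac{\gamma^\alpha e^{-|x|\sqrt\gamma}\dd\gamma}{\gamma^{2\alpha}-2\gamma^\alpha k^{\mu}\cos\pi\alpha+k^{2\mu}}.
\]
\item[(b)] $\chi\cR_0(k)\chi:L^2\to H^\mu$ is holomorphic for $\Re k>0$, and in the first quadrant it is the localized spectral resolvent.
For real $k\ge1$ and $0\le l\le\mu$, its norm from $L^2$ to $H^l$ is at most $Ck^{1+l-\mu}$.
\item[(c)] There is $k_0\ge1$ such that the direct problem is uniquely solvable for $V\in\cV$ and $k\ge k_0$.
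The outgoing resolvent $\cR_V=\cR_0(I+V\cR_0)^{-1}$ satisfies $\norm{\chi\cR_V(k)\chi}_{L^2\to L^2}\le Ck^{1-\mu}$.
\end{enumerate}
\end{proposition}

The operator $\cR_0$ commutes with derivatives, and $\cR_0$ and $\cR_V$ are symmetric for the bilinear pairing.
Iterating $\cR_V=\cR_0-\cR_0V\cR_V$ and using interpolation and duality, we obtain for each real $s$ an exponent $\nu_s$ with
\begin{equation}\label{eq:Hs}
\norm{\chi\cR_0(k)\chi}_{H^s\to H^s}\le Ck^{1-\mu},\qquad
\norm{\chi\cR_V(k)\chi}_{H^s\to H^s}\le Ck^{\nu_s},\qquad k\ge k_0.
\end{equation}
In particular $u$ is smooth, and its local $C^m$ norms grow polynomially in $k$.

The kernel $G_k$ is real analytic away from the origin.
The denominator in $J_k$ is at least $c(\gamma^{2\alpha}+k^{2\mu})$, so for $k\ge1$
\begin{equation}\label{eq:kernel}
|G_k(x)|\le Ck^2\bigl(|x|^{-1}+|x|^{\mu-3}\bigr),\qquad
|\partial^\beta J_k(x)|\le C_\beta k^{-2\mu}|x|^{-3-\mu-|\beta|}.
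\end{equation}
For fixed $k$, the substitution $\gamma=t/|x|^2$ and dominated convergence give a constant $c_k>0$ with
\begin{equation}\label{eq:tail}
\partial^\beta J_k(x)=c_k\,\partial^\beta|x|^{-3-\mu}+o\bigl(|x|^{-3-\mu-|\beta|}\bigr),\qquad|x|\to\infty.
\end{equation}

\subsection{The difference of two fields}

Let $X$ be the space of real $W\in H^{-1}(\R^3)$ supported in $\overline{B_r}$.
For $V_1,V_2\in\cV$, an arbitrary $W\in X$ and $k\ge k_0$, define
\[
w=-\cR_{V_2}(k)(Wu_1),\qquad F=Wu_1+V_2w,\qquad\text{so that}\quad w=-G_k*F.
\]
We introduce the real-linear operators
\begin{align}
\cI W&=w\overline{u_1}+\overline wu_2\quad\text{on }A,\label{eq:I}\\
\cA W&=\widehat F(k\theta)=\int W\,u_1(\cdot,d,k)\,u_2(\cdot,-\theta,k).\label{eq:A}
\end{align}
The last equality follows from the symmetry of $\cR_{V_2}$ and from $u_2(\cdot,-\theta,k)=e^{-ik\theta\cdot x}-\cR_{V_2}(V_2e^{-ik\theta\cdot x})$.
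If $W=V_1-V_2$, then $w=u_1-u_2$ and $F=V_1u_1-V_2u_2$, and therefore
\[
\cI W=|u_1|^2-|u_2|^2,\qquad\cA W=u_1^\infty-u_2^\infty.
\]
For general $W$ we write $\cE_{\rm int}(W)$ and $\cE_{\rm far}(W)$ for the quantities \eqref{eq:eps} with $\cI W$ and $\cA W$ in place of these differences.

Since $A$ is separated from $B_r$, the bounds \eqref{eq:Hs} give a fixed $\nu$ such that
\begin{equation}\label{eq:crude}
\norm F_{-2}+\norm w_{L^2(A)}\le Ck^\nu\norm W_{-2}.
\end{equation}
By the resolvent identity, $\cI W$ and $\cA W$ depend continuously on $(V_1,V_2,W)\in C^\infty\times C^\infty\times H^{-2}$, uniformly for $k$ in compact intervals.

\subsection{Continuation to the negative axis}

Consider the sector $\Sigma=\{-\pi/2<\arg k<\pi/\alpha\}$ on the Riemann surface of the logarithm.
For $0<\arg k<\pi/\alpha$ we have $k^\mu\notin[0,\infty)$.
Hence $\chi\cR_0(k)\chi$ extends holomorphically to $\Sigma$ as a compact operator.
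Since $\alpha<1$, the sector contains the ray $\arg k=\pi$.
On this ray we write
\[
k=e^{i\pi}/h,\qquad k^\mu=\omega h^{-\mu},\qquad\omega=e^{2\pi i\alpha}\notin[0,\infty).
\]

\begin{lemma}\label{lem:ray}
Let $q,V$ be as in Theorem~\ref{thm:rough}.
The solution of $u=e^{ikx\cdot d}-\cR_0(k)((V-k^\mu q)u)$ is meromorphic in $k\in\Sigma$ with values in $L^2_{\rm loc}$, and with values in $C^\infty$ if $q=0$ and $V$ is smooth.
For $k=e^{i\pi}/h$ with $h>0$ small, there are no poles and $u=e^{-ix\cdot d/h}(1+v)$, where
\begin{equation}\label{eq:elliptic}
\bigl(|d-hD|^\mu-\omega(1+q)+h^\mu V\bigr)v=\omega q-h^\mu V.
\end{equation}
The operator on the left has an inverse on $L^2(\R^3)$ that is bounded uniformly in $h$ and $d$.
\end{lemma}

\begin{proof}
Put $z=e^{i(\pi/2-\pi\alpha)}$.
Then $\Re z=\Re(-z\omega)=\sin\pi\alpha>0$.
For small $h$, the real part of $z$ times the operator in \eqref{eq:elliptic} is therefore bounded below by a positive constant, and the same holds for its adjoint.
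This proves the last assertion.

On the ray, the integral equation is equivalent to \eqref{eq:elliptic}, so it is uniquely solvable there.
The analytic Fredholm theorem gives meromorphy on the connected set $\Sigma$.
For smooth $V$ and $q=0$, each iteration of the integral equation gains $\mu$ derivatives.
\end{proof}

\section{Geometric optics approximation}\label{sec:go}

In this section $k$ is real and large, $h=k^{-1}$ and $\delta=h^\mu$.
The approximation in \cite{QXZ} has a fixed order of accuracy, and we need arbitrary order.
In the two lemmas below, the real phase $\varphi$ and the amplitude $b$ range over bounded subsets of $C^\infty(\overline{B_{5R}})$, and $b$ is supported in $B_{4R}$.

\begin{lemma}\label{lem:symbol}
Suppose that $1/2\le|\nabla\varphi|\le2$.
There are differential operators $\cL^\varphi_l$ of order at most $l$, whose coefficients are smooth functions of finitely many derivatives of $\nabla\varphi$, with the following property.
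Given $m$ and $N$, the sum $\cL^\varphi=\sum_{l<L}h^l\cL_l^\varphi$ satisfies, for $L$ large enough,
\begin{equation}\label{eq:symbol}
e^{ik\varphi}b=k^\mu G_k*\bigl(e^{ik\varphi}\cL^\varphi b\bigr)+O(k^{-N})\quad\text{in }C^m(\overline{B_R}).
\end{equation}
We have $\cL_0^\varphi=|\nabla\varphi|^\mu-1$.
If $\varphi=x\cdot d$, then $\cL_l^\varphi$ has constant coefficients and is homogeneous of degree $l$, and $\cL_1^\varphi=-i\mu\,d\cdot\nabla$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $\R^3$ with bounded derivatives.
For $p\in C_c^\infty(\R^3)$ with inverse Fourier transform $\check p$,
\[
e^{-ik\varphi(x)}p(hD)(e^{ik\varphi}b)(x)=\int\check p(y)\exp\Bigl(-iy\cdot\int_0^1\nabla\varphi(x-thy)\dd t\Bigr)b(x-hy)\dd y.
\]
Since $\check p$ is a Schwartz function, Taylor's formula in $h$ expands the right side with a remainder that is $O(h^L)$ in every Schwartz seminorm.
The leading coefficient is $p(\nabla\varphi)b$.
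For $l\ge1$, the coefficient of $h^l$ is a differential operator of order at most $l$ applied to $b$, and it involves $p$ only through derivatives of positive order at $\nabla\varphi(x)$.
For linear $\varphi$, the expansion is the Taylor series of $p(\nabla\varphi+hD)b$.

Take $\psi\in C_c^\infty(\R^3\setminus0)$ equal to one for $1/4\le|\xi|\le4$, and put $f=e^{ik\varphi}b$.
The expansion for $\psi$ shows that $\psi(hD)f-f$ is smaller than any power of $h$.
Let $\cL_l^\varphi$ be the coefficients for $p=(|\xi|^\mu-1)\psi$.
Then \eqref{eq:symbol} follows from the identity $\psi(hD)f=k^\mu G_k*p(hD)f$ and the first bound in \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:nonstationary}
Let $Y\subset B_{5R}$ and $c>0$.
Suppose that, for all $x\in Y$ and $y\in\supp b$,
\[
|x-y|\ge c,\qquad|\nabla\varphi(y)|\ge c,\qquad\Bigl|\nabla\varphi(y)+\frac{y-x}{|y-x|}\Bigr|\ge c.
\]
Then every derivative of $G_k*(e^{ik\varphi}b)$ is $O(k^{-N})$ on $Y$, for every $N$.
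\end{lemma}

\begin{proof}
Integrate by parts in $y$.
The phase is $\varphi(y)+|x-y|$ in the term with $\Phi_k$.
It is $\varphi(y)$ in the term with $J_k$, whose derivatives are bounded by \eqref{eq:kernel}.
\end{proof}

\begin{proposition}\label{prop:go}
Given $m$ and $N$, there are finite sums
\[
S=x\cdot d+\sum_{j\ge1}\delta^js_j(x,d),\qquad a=1+\sum_{j\ge1,\ l\ge0}\delta^jh^la_{j,l}(x,d),
\]
with $S$ real and with coefficients bounded in $C^\infty(\overline{B_{5R}}\times\Sph)$ uniformly for $V\in\cV$, such that for large $k$
\[
\norm{u(\cdot,d,k)-e^{ikS}a}_{C^m(\overline{B_R})}\le Ck^{-N}.
\]
\end{proposition}

\begin{proof}
Let $Z=\{y+td:|y|\le r,\ t\ge0\}$ be the shadow of $\overline{B_r}$.
If $f$ is smooth and supported in $Z$, then $\int_{-\infty}^0f(x+td)\dd t$ has the same properties and solves $d\cdot\nabla g=f$.

Fix large integers $m',N'$, and take $L$ as in Lemma~\ref{lem:symbol} for these values.
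Expand $|\nabla S|^\mu-1+\delta V$ in powers of $\delta$.
The coefficient of $\delta^j$ is $\mu\,d\cdot\nabla s_j$ plus an expression in $V,s_1,\dots,s_{j-1}$ that is supported in $Z$.
We can therefore make any finite number of coefficients vanish, with real $s_j$ supported in $Z$.

Next expand $\sum_{1\le l<L}h^{l-1}\cL_l^Sa$ in powers of $\delta$ and $h$.
The terms free of $\delta$ vanish, because $\cL_l^{x\cdot d}1=0$.
For $j\ge1$, the coefficient of $\delta^jh^l$ is $-i\mu\,d\cdot\nabla a_{j,l}$ plus an expression that is supported in $Z$ and involves only $a_{j',l'}$ with $j'+l'<j+l$.
We solve these equations recursively, with $a_{j,l}$ supported in $Z$.
After finitely many steps,
\begin{equation}\label{eq:residual}
k^\mu\cL^Sa+Va=O(k^{-N'-m'})\quad\text{in }C^{m'}(\overline{B_{4R}}).
\end{equation}

Put $U=e^{ikS}a$, and take $\chi\in C_c^\infty(B_{4R})$ equal to one on $B_{3R}$.
Lemma~\ref{lem:symbol}, applied with both phases, gives $U-e^{ikx\cdot d}=G_k*g+O(k^{-N'})$ in $C^{m'}(\overline{B_R})$, where
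\[
g=k^\mu\bigl(e^{ikS}\cL^S(\chi a)-e^{ikx\cdot d}\cL^{x\cdot d}\chi\bigr).
\]
Outside $Z$ the two terms cancel.
Let $\kappa$ be a smooth function of $x\cdot d$ that equals one for $x\cdot d\le3R/2$ and zero for $x\cdot d\ge2R$.
We have $\chi=1$ near $Z\cap\supp\kappa$, so \eqref{eq:residual} yields $\kappa g=-VU+O(k^{-N'})$ in $C^{m'}$.

Both terms of $(1-\kappa)g$ satisfy the hypotheses of Lemma~\ref{lem:nonstationary} with $Y=\overline{B_R}$.
Indeed, $(y-x)\cdot d\ge R/2$ on their supports, and $d\cdot\nabla\varphi\ge1/2$ for both phases.
Using \eqref{eq:kernel} for the remaining error, we obtain
\[
U=e^{ikx\cdot d}-G_k*(VU)+e\quad\text{on }\overline{B_R},\qquad\norm e_{C^{m'}(\overline{B_R})}\le Ck^{2-N'}.
\]
Subtracting the equation for $u$ gives $U-u=e-\cR_V(Ve)$ on $\overline{B_R}$.
Take $m'=m+2$ and $N'$ large, and apply \eqref{eq:Hs} and Sobolev embedding.
\end{proof}

We now fix $K_0\ge k_0$ so large that
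\begin{equation}\label{eq:nonzero}
\tfrac12\le|u(x,d,k)|\le2\qquad\text{for }x\in\overline{B_R},\ k\ge K_0,\ V\in\cV.
\end{equation}

\section{Uniqueness for the inverse scattering problem}\label{sec:unique}

\subsection{Intensities}

\begin{lemma}\label{lem:inj-int}
Let $V_1,V_2\in\cV$ and $W\in X$.
If $\cI W=0$ on $A$ for one $d$ and one $k\ge K_0$, then $W=0$.
\end{lemma}

\begin{proof}
The functions $w,u_1,u_2$ are real analytic for $|x|>r$, so $w\overline{u_1}+\overline wu_2=0$ in this whole region.
Since $u_j=e^{ikx\cdot d}+O(|x|^{-1})$,
\begin{equation}\label{eq:holo}
\Re\bigl(e^{-ikx\cdot d}w(x)\bigr)=O\bigl(|w(x)|/|x|\bigr),\qquad|x|\to\infty.
\end{equation}
Insert the far-field expansion of $w=-G_k*F$ at $x=\rho\theta$.
This gives $\Re\bigl(e^{ik\rho(1-\theta\cdot d)}\widehat F(k\theta)\bigr)\to0$ as $\rho\to\infty$.
Hence $\widehat F(k\theta)=0$ for $\theta\ne d$, and so for all $\theta$.
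By Rellich's lemma $\Phi_k*F=0$ for $|x|>r$, and thus $w=-J_k*F$ there.

Suppose that $F\ne0$.
Let $P$ be the first nonzero homogeneous term of the Taylor series of $\widehat F$ at the origin, and let $m$ be its degree.
Write $P(D)|x|^{-3-\mu}=|x|^{-3-\mu-m}Y(x/|x|)$.
Taylor's formula and \eqref{eq:tail} give
\[
w(\rho\theta)=-c_k\rho^{-3-\mu-m}\bigl(Y(\theta)+o(1)\bigr).
\]
By \eqref{eq:holo}, $\Re(e^{-ik\rho\theta\cdot d}Y(\theta))\to0$.
So $Y(\theta)=0$ whenever $\theta\cdot d\ne0$, and $Y\equiv0$.

Away from the origin, $|x|^{-3-\mu}$ is a nonzero multiple of the inverse Fourier transform of $|\xi|^\mu$.
It follows that $P(\xi)|\xi|^\mu$ is a polynomial, which is impossible for $0<\mu<2$.
Hence $F=0$.
Then $w=0$ and $Wu_1=0$, and \eqref{eq:nonzero} gives $W=0$.
\end{proof}

\subsection{Far-field patterns}

For fixed $d$ and $\eta\in d^\perp$, and small $h>0$, we use the observation directions
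\begin{equation}\label{eq:grazing}
\theta_h=h\eta+\sqrt{1-h^2|\eta|^2}\,d,\qquad\frac{\theta_h-d}h=\eta+\beta(h)d.
\end{equation}
The function $\beta$ is analytic near zero, and $\beta(h)=-\tfrac12|\eta|^2h+O(h^3)$.

\begin{lemma}\label{lem:inj-far}
Let $V_1,V_2\in\cV$, $W\in X$ and $d\in\Sph$.
Suppose that $\cA W(\theta,d,k)=0$ for all $\theta$ and all $k\in[K_0,K_0+1]$.
Then $\widehat W=0$ on $d^\perp$.
If $\alpha$ is irrational, then $W=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ray}, the integral in \eqref{eq:A} is meromorphic on $\Sigma$, so it vanishes identically.
At $k=e^{i\pi}/h$ and $\theta=\theta_h$ this reads
\begin{equation}\label{eq:ray-identity}
\int We^{ix\cdot(\eta+\beta(h)d)}\bigl(1+v_1(x,d)\bigr)\bigl(1+v_2(x,-\theta_h)\bigr)\dd x=0.
\end{equation}

For $d'\in\Sph$, put $Q_h=(|d'-hD|^\mu-\omega)^{-1}$.
Its symbol is bounded on $\R^3$ and is smooth in $(d',h\xi)$ for $|h\xi|\le1/2$.
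Hence, for every $L$ and $s$,
\[
Q_h=\sum_{l<L}h^lp_l(d',D)+O(h^L)\quad\text{from }H^{s+L}\text{ to }H^s,
\]
where the $p_l$ are polynomials in $D$ with coefficients smooth in $d'$.
By \eqref{eq:elliptic} with $q=0$, we have $v=\sum_{j\ge1}(-h^\mu Q_hV)^j1$, and this series converges in each $H^s$ for small $h$.
Since $V$ is smooth, we obtain in each $H^s$ an asymptotic expansion
\[
v(x,d')\sim\sum_{j\ge1,\ l\ge0}h^{j\mu+l}v_{j,l}(x,d').
\]
It is uniform in $d'$, and its coefficients are smooth in $d'$.

The direction $\theta_h$ and the exponential in \eqref{eq:ray-identity} are smooth in $h$ up to $h=0$.
Therefore
\begin{equation}\label{eq:exponents}
\widehat W\bigl(-\eta-\beta(h)d\bigr)\sim\sum_{j\ge1,\ l\ge0}c_{j,l}(\eta)\,h^{j\mu+l}\qquad\text{as }h\to0^+.
\end{equation}
Letting $h\to0$ gives the first assertion.

The left side of \eqref{eq:exponents} is analytic in $h$, so its expansion contains only integer powers.
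If $\alpha$ is irrational, no exponent on the right is an integer.
The exponents form a discrete set, so the expansion is unique, and the left side vanishes identically.
For $\eta\ne0$ we have $\beta'(0)\ne0$.
Thus the entire function $t\mapsto\widehat W(-\eta-td)$ is zero, and $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}(i)]
Choose $\cV$ to contain $V_1$ and $V_2$.
The far-field patterns are real analytic in $\theta$ and meromorphic in $k\in\Sigma$, so they agree for all $\theta$ and all $k\ge K_0$.
Apply Lemma~\ref{lem:inj-far} to $W=V_1-V_2$.
\end{proof}

\subsection{Bounded coefficients}

We use the following fact, which is familiar from tomography \cite{SSW}.
An entire function that vanishes on infinitely many real planes through the origin is zero.
Otherwise its first nonzero homogeneous Taylor term would have infinitely many nonproportional linear factors.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
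For each of the given directions $d$, analytic continuation shows that the far-field patterns agree for all $\theta$ at $k=e^{i\pi}/h$, with $h$ small.
For one medium, put
\[
b=\frac{1-\omega}{1-\omega(1+q)},\qquad\text{so that}\quad\bigl(1-\omega(1+q)\bigr)(b-1)=\omega q.
\]
The function $b$ is bounded and bounded away from zero.

We claim that the solution of \eqref{eq:elliptic} tends to $b-1$ in $L^2$ as $h\to0$, uniformly in $d$.
For $f\in C_c^\infty$ we have $|d-hD|^\mu f\to f$ in $L^2$, uniformly in $d$.
The uniform bound on the inverse then gives
\[
\limsup_{h\to0}\ \sup_d\norm{v-f}_{L^2}\le C\norm{b-1-f}_{L^2}.
\]
Letting $f\to b-1$ proves the claim.

With $\theta_h$ as in \eqref{eq:grazing}, it follows that
\[
-\frac{h^\mu}\omega u^\infty(\theta_h,d,e^{i\pi}/h)\longrightarrow\int e^{ix\cdot\eta}\,qb\dd x,\qquad\eta\in d^\perp.
\]
So the Fourier transform of $q_1b_1-q_2b_2$ vanishes on infinitely many planes, and $q_1b_1=q_2b_2$.
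The map $q\mapsto q/(1-\omega-\omega q)$ is injective, since $\omega\ne1$.
Hence $q_1=q_2$ and $b_1=b_2=b$.

The two interaction terms now differ by $V_1-V_2$.
As in \eqref{eq:A}, the symmetry of the resolvent gives \eqref{eq:ray-identity} with $W=V_1-V_2$.
Letting $h\to0$, we find that the Fourier transform of $(V_1-V_2)b^2$ vanishes on the same planes.
Hence $V_1=V_2$.
\end{proof}

\section{Increasing stability for the inverse scattering problem}\label{sec:stability}

For $W\in X$, put
\[
\cT_K(W)^2=\int_{|\xi|>K^{1/8}}\langle\xi\rangle^{-2}|\widehat W(\xi)|^2\dd\xi.
\]
The main step is an estimate with a compact error term.

\begin{proposition}\label{prop:fredholm}
Let $0<\alpha<1$, let $\cD$ be admissible, and let $\cE$ be $\cE_{\rm int}$ or $\cE_{\rm far}$.
There are $K_2,C>0$ such that, for $V_1,V_2\in\cV$, $W\in X$ and $K\ge K_2$,
\begin{equation}\label{eq:fredholm}
\norm W_{-1}\le C\bigl(\cE(W)+\cT_K(W)+\norm W_{-1-\alpha}\bigr).
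\end{equation}
\end{proposition}

We prove it in the next three subsections, where $K_1\ge K_0$ is a large number independent of $K$.
Two standard facts will be used.
First, $(k,\theta)\mapsto\xi=k(\theta-d)$ maps $(0,\infty)\times(\Sph\setminus\{d\})$ diffeomorphically onto $\{\xi\cdot d<0\}$, with
\begin{equation}\label{eq:change}
k=\frac{|\xi|^2}{2|\xi\cdot d|},\qquad|\theta-d|=\frac{2|\xi\cdot d|}{|\xi|},\qquad\mathrm dk\dd\theta=2|\xi|^{-2}\dd\xi.
\end{equation}
Second, the trace estimate of Agmon and H\"ormander \cite{AH} gives
\begin{equation}\label{eq:trace}
\norm{\widehat f(k\,\cdot)}_{L^2(\Sph)}\le Ck^{-1}\norm f_{L^2},\qquad\supp f\subset\overline{B_R}.
\end{equation}
We also fix $\zeta\in C_c^\infty(B_R)$ equal to one near $\overline{B_{r_1}}$, so that $\nabla\zeta$ is supported in $A$.

\subsection{Three directions: far-field data}

Choose $c_0>0$ with $\max_{d\in\cD}|\xi\cdot d|\ge2c_0|\xi|$ for all $\xi$.
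We shall prove
\begin{equation}\label{eq:three}
\norm W_{-1}^2\le C\sum_{d\in\cD}\int_{K_1}^K\int_{|\theta-d|\ge2c_0}|\cA W|^2\dd\theta\dd k+C\cT_K(W)^2+C\norm W_{-1-\alpha}^2.
\end{equation}

Fix $d\in\cD$.
Take a cutoff $0\le m_d(\xi)\le1$, bounded in the symbol class $S^0=S^0_{1,0}$ uniformly in $K$, such that
\begin{align*}
\supp m_d&\subset\{-\xi\cdot d\ge c_0|\xi|,\ 2K_1\le|\xi|\le2c_0K\},\\
m_d&=1\ \text{ on }\{-\xi\cdot d\ge2c_0|\xi|,\ 4K_1\le|\xi|\le c_0K\}.
\end{align*}
By \eqref{eq:change}, we have $K_1\le k\le K$ and $|\theta-d|\ge2c_0$ on its support.
On a conic neighborhood of the support, $k$ and $\theta$ are smooth homogeneous functions of $\xi$ of degrees one and zero.

Inserting Proposition~\ref{prop:go} in \eqref{eq:A} gives
\begin{equation}\label{eq:FIO}
\cA W=PW(\xi)+O(k^{-1})\norm W_{-2},\qquad PW(\xi)=\int W(x)e^{-ix\cdot\xi+i\phi(x,\xi)}b(x,\xi)\dd x.
\end{equation}
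Here $\phi$ is real, and $\phi\in S^{1-\mu}$ and $b-1\in S^{-\mu}$ uniformly for $V_1,V_2\in\cV$.
We cut off $\phi$ outside the conic neighborhood and for $|\xi|\le K_1$, without changing it on $\supp m_d$.

The quadratic form $\int m_d|\xi|^{-2}|PW|^2\dd\xi$ has the kernel
\[
\int e^{-i(x-y)\cdot\Xi}\,m_d(\xi)|\xi|^{-2}\,b(x,\xi)\overline{b(y,\xi)}\dd\xi,\qquad
\Xi=\xi-\int_0^1\nabla_x\phi\bigl(y+t(x-y),\xi\bigr)\dd t,
\]
for $x,y\in B_R$.
We have $\Xi-\xi\in S^{1-\mu}$ and $|\partial_\xi(\Xi-\xi)|\le CK_1^{-\mu}$.
Fix $K_1$ so large that $\xi\mapsto\Xi$ is a diffeomorphism of $\R^3$.
Its inverse again differs from the identity by a symbol in $S^{1-\mu}$.

After this change of variables, the amplitude is $m_d(\Xi)|\Xi|^{-2}$ plus a symbol in $(x,y,\Xi)$ that is bounded in $S^{-2-\mu}$, uniformly in $K$.
The latter defines a pseudodifferential operator that is locally bounded from $H^{-1-\alpha}$ to $H^{1+\alpha}$ \cite[Section 18.1]{Ho}.
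Thus
\[
\int m_d|\xi|^{-2}|PW|^2\dd\xi=\int m_d|\xi|^{-2}|\widehat W|^2\dd\xi+O\bigl(\norm W_{-1-\alpha}^2\bigr).
\]

Since $W$ is real, $|\widehat W|$ is even.
If $4K_1\le|\xi|\le c_0K$, then $m_d(\xi)=1$ or $m_d(-\xi)=1$ for some $d\in\cD$.
The frequencies $|\xi|<4K_1$ contribute at most $C\norm W_{-2}^2$ to $\norm W_{-1}^2$.
For large $K$, those with $|\xi|>c_0K$ contribute at most $C\cT_K(W)^2$.
Summing over $d$ and using \eqref{eq:change} and \eqref{eq:FIO} proves \eqref{eq:three}.
This gives \eqref{eq:fredholm} for $\cE_{\rm far}$.

\subsection{Three directions: intensities}

Away from the forward direction, the intensity controls the complex far field.
Together with \eqref{eq:three}, the following lemma gives \eqref{eq:fredholm} for $\cE_{\rm int}$.

\begin{lemma}\label{lem:holography}
For all sufficiently large $k$,
\[
\norm{\cA W}_{L^2(\{|\theta-d|\ge2c_0\})}\le Ck^{\mu-2}\norm{\cI W}_{L^2(A)}+Ck^{-1}\norm W_{-2}.
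\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:symbol} with $\varphi=-\theta\cdot x$ and $b=\zeta$.
Then $\cL^\varphi\zeta=hg$, where $g=\sum_{1\le|\gamma|<L}c_\gamma(\theta,h)\partial^\gamma\zeta$ has bounded coefficients and is supported in $A$.
Pairing \eqref{eq:symbol} with $F$ and using \eqref{eq:crude}, we obtain
\[
\cA W=-k^{\mu-1}\int_Awe^{-ik\theta\cdot x}g\dd x+O(k^{-1})\norm W_{-2}.
\]
By \eqref{eq:I} and \eqref{eq:nonzero} we may substitute
\[
w=\frac{\cI W}{\overline{u_1}}-\overline w\,\frac{u_2}{\overline{u_1}}.
\]
The trace estimate \eqref{eq:trace}, applied to each function $\partial^\gamma\zeta\,\cI W/\overline{u_1}$, bounds the contribution of the first term by $Ck^{\mu-2}\norm{\cI W}_{L^2(A)}$.

For the second term, write $u_j=e^{ikS_j}a_j+O(k^{-N})$ as in Proposition~\ref{prop:go}.
By \eqref{eq:crude}, the remainders contribute $O(k^{-1})\norm W_{-2}$ when $N$ is large.
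What is left is, up to complex conjugation and a power of $k$,
\[
\int we^{ik\varphi_1}b_1\dd x=-\int F\cdot\bigl(G_k*(e^{ik\varphi_1}b_1)\bigr)\dd x,\qquad
\varphi_1=\theta\cdot x-S_1-S_2,\quad b_1=\overline g\,\overline{a_2}/a_1.
\]
We have $\nabla\varphi_1=\theta-2d+O(\delta)$ and
\[
|\theta-2d|^2=1+2|\theta-d|^2\ge1+8c_0^2.
\]
So $|\nabla\varphi_1|\ge1+c$ for large $k$, and Lemma~\ref{lem:nonstationary} applies with $Y=B_{r_1}$.
By \eqref{eq:crude}, the integral is $O(k^{-N})\norm W_{-2}$ for every $N$.
\end{proof}

\subsection{One direction}

Now let $\cD=\{d\}$ and $\sigma=\mu-1>0$.
For an interval $I$, write $\norm\cdot_I$ for the norm of $L^2(I\times\Sph)$ or $L^2(I\times A)$, according to the context.
In this subsection $C$ is independent of $K_1$, while $C(K_1)$ may depend on it.

\medskip
\noindent\textit{The Born term.}
Put $\cA_0W=\widehat W(k(\theta-d))$.
For distributions supported in $\overline{B_r}$ we have $|\widehat W(\xi)|\le C\langle\xi\rangle\norm W_{-1}$, and $|\xi|^{-2}$ is locally integrable.
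Hence, by \eqref{eq:change} and the evenness of $|\widehat W|$,
\begin{equation}\label{eq:born}
\norm{\cA_0W}_{(0,\infty)}^2=\int_{\R^3}|\xi|^{-2}|\widehat W|^2\dd\xi\asymp\norm W_{-1}^2.
\end{equation}
The corresponding upper bound also holds for complex $W$.

The range $k>K$ corresponds to $|\xi\cdot d|<|\xi|^2/2K$.
Its part with $|\xi|\le K^{1/8}$ lies in the slab $|\xi\cdot d|\le K^{-3/4}$, and the integral of $\langle\xi\rangle^2|\xi|^{-2}$ over this part is $O(K^{-1/2})$.
Therefore
\begin{equation}\label{eq:ends}
\begin{split}
\norm{\cA_0W}_{(0,K_1)}&\le C(K_1)\norm W_{-2},\\
\norm{\cA_0W}_{(K,\infty)}&\le CK^{-1/4}\norm W_{-1}+C\cT_K(W).
\end{split}
\end{equation}

\medskip
\noindent\textit{Far-field data.}
Since $k\delta=k^{-\sigma}$, Proposition~\ref{prop:go} gives
\begin{equation}\label{eq:small-amplitude}
\norm{e^{-ikx\cdot d'}u_j(\cdot,d',k)-1}_{C^5(\overline{B_R})}\le Ck^{-\sigma},\qquad d'\in\Sph.
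\end{equation}
Expand $\zeta\bigl(e^{ik(\theta-d)\cdot x}u_1(x,d,k)u_2(x,-\theta,k)-1\bigr)$ in a Fourier series $\sum_nc_n(k,\theta)e^{in\cdot x}$ on $[-R,R]^3$, where $n\in(\pi/R)\mathbb Z^3$.
Then $|c_n|\le Ck^{-\sigma}\langle n\rangle^{-5}$ and
\[
\cA W-\cA_0W=\sum_nc_n\,\cA_0(e^{in\cdot x}W).
\]
Since $\norm{e^{in\cdot x}W}_{-1}\le C\langle n\rangle\norm W_{-1}$, we conclude from \eqref{eq:born} that
\begin{equation}\label{eq:far-error}
\norm{\cA W-\cA_0W}_{(K_1,\infty)}\le CK_1^{-\sigma}\norm W_{-1}.
\end{equation}
Combine \eqref{eq:born}, \eqref{eq:ends} and \eqref{eq:far-error}, and take first $K_1$ and then $K$ large.
This proves \eqref{eq:fredholm} for $\cE_{\rm far}$.

\medskip
\noindent\textit{Intensities.}
We first compare near and far fields for the classical kernel.

\begin{lemma}\label{lem:near-far}
Let $f\in H^{-2}$ be supported in $\overline{B_r}$, and let $k\ge1$.
Then
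\[
C^{-1}\norm{\widehat f(k\,\cdot)}_{L^2(\Sph)}\le\norm{\Phi_k*f}_{L^2(A)}\le C\norm{\widehat f(k\,\cdot)}_{L^2(\Sph)}+Ck^{-4}\norm f_{-2}.
\]
\end{lemma}

\begin{proof}
Since $(-\Delta-k^2)(\Phi_k*f)=f$,
\[
\widehat f(k\theta)=\int_A(\Phi_k*f)\,(2ik\theta\cdot\nabla\zeta-\Delta\zeta)\,e^{-ik\theta\cdot x}\dd x.
\]
The first inequality follows from \eqref{eq:trace}.

For the second, fix $r<r'<r_1$.
Cover $\overline A$ by finitely many balls $Y$, each strictly separated from $B_{r'}$ by a plane.
For each $Y$, choose $\psi\in C^\infty(\Sph)$ equal to one near the directions of $z=x-y$, for $x\in Y$ and $y\in B_{r'}$, and equal to zero near the opposite directions.
Use polar coordinates about $z$, and integrate by parts in $\theta\cdot z/|z|$.
This gives, for every $N$ and with all derivatives in $z$,
\[
\Phi_k(z)=\frac{ik}{8\pi^2}\int_{\Sph}\psi(\theta)e^{ik\theta\cdot z}\dd\theta+O(k^{-N}).
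\]
On $Y$, the function $\Phi_k*f$ therefore equals $\frac{ik}{8\pi^2}\int\psi(\theta)\widehat f(k\theta)e^{ik\theta\cdot x}\dd\theta$, up to an error $O(k^{-4})\norm f_{-2}$.
Apply the adjoint of \eqref{eq:trace}.
\end{proof}

Put $F_0=e^{ikx\cdot d}W$ and $w_0=\Phi_k*F_0$, so that $\widehat{F_0}(k\theta)=\cA_0W$.
We have $F=Wu_1-V_2\,G_k*F$, and the last term has $H^{-1}$ norm at most $Ck^{-\sigma}\norm F_{-1}$ by \eqref{eq:Hs}.
Thus $\norm F_{-1}+\norm{F_0}_{-1}\le Ck\norm W_{-1}$ for large $k$.
Lemma~\ref{lem:near-far}, \eqref{eq:born} and \eqref{eq:ends} give
\begin{equation}\label{eq:w0}
\begin{split}
\norm{w_0}_{(0,K_1)}&\le C(K_1)\norm W_{-2},\qquad\norm{w_0}_{(K_1,\infty)}\le C\norm W_{-1},\\
\norm{w_0}_{(K,\infty)}&\le CK^{-1/4}\norm W_{-1}+C\cT_K(W).
\end{split}
\end{equation}

Next,
\[
k^{\mu-2}w+\alpha^{-1}w_0=-\alpha^{-1}\Phi_k*(F-F_0)-k^{\mu-2}J_k*F.
\]
The first term on the right is controlled by Lemma~\ref{lem:near-far} and \eqref{eq:far-error}.
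By \eqref{eq:kernel}, the second has $L^2(A)$ norm at most $Ck^{-1-\mu}\norm W_{-1}$.
Hence
\[
\norm{k^{\mu-2}w+\alpha^{-1}w_0}_{(K_1,\infty)}\le CK_1^{-\sigma}\norm W_{-1}.
\]
By \eqref{eq:small-amplitude}, $|\cI W-2\Re(e^{-ikx\cdot d}w)|\le Ck^{-\sigma}|w|$ on $A$.
With $f_0=e^{-ikx\cdot d}w_0$, we obtain
\begin{equation}\label{eq:int-error}
\norm{k^{\mu-2}\cI W+2\alpha^{-1}\Re f_0}_{(K_1,\infty)}\le CK_1^{-\sigma}\norm W_{-1}.
\end{equation}

It remains to recover $f_0$ from its real part.
For $x\in A$,
\[
f_0(x,k)=\int\frac{W(y)}{4\pi|x-y|}\,e^{ikt(x,y)}\dd y,\qquad t(x,y)=|x-y|+(y-x)\cdot d\ge0.
\]
So $f_0(x,k)=\int e^{ikt}g_x(t)\dd t$, where $g_x$ is a real distribution with compact support in $[0,\infty)$.
By \eqref{eq:w0} and $f_0(x,-k)=\overline{f_0(x,k)}$, we have $g_x\in L^2(\R)$ for almost every $x$.
Plancherel's theorem then gives
\[
2\Re\int_0^\infty f_0(x,k)^2\dd k=2\pi\int_\R g_x(t)g_x(-t)\dd t=0.
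\]
Therefore $\norm{w_0}_{(0,\infty)}=\sqrt2\,\norm{\Re f_0}_{(0,\infty)}$.

By \eqref{eq:born} and the first inequality of Lemma~\ref{lem:near-far},
\[
\norm W_{-1}\le C\norm{\Re f_0}_{(0,\infty)}+C\norm W_{-2}.
\]
Split $(0,\infty)$ at $K_1$ and $K$.
Use \eqref{eq:int-error} on the middle interval and \eqref{eq:w0} on the other two.
This yields
\[
\norm W_{-1}\le C\cE_{\rm int}(W)+C\cT_K(W)+C(K_1)\norm W_{-2}+C\bigl(K_1^{-\sigma}+K^{-1/4}\bigr)\norm W_{-1}.
\]
The last term is absorbed by taking first $K_1$ and then $K$ large.
This completes the proof of Proposition~\ref{prop:fredholm}.\qed

\subsection{Removal of the compact term}

\begin{proof}[Proof of Theorem~\ref{thm:int} and Theorem~\ref{thm:far}(ii), (iii)]
Let $\cE=\cE_{\rm int}$, or let $\cE=\cE_{\rm far}$ with $\alpha$ irrational.
Write $\cE^0$ for this quantity on the fixed band $[K_0,K_0+1]$, so that $\cE^0\le\cE$.
We claim that for every $\epsilon>0$ there is $C_\epsilon$ such that
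\begin{equation}\label{eq:ehrling}
\norm W_{-1-\alpha}\le\epsilon\norm W_{-1}+C_\epsilon\,\cE^0(W)\qquad\text{for all }V_1,V_2\in\cV,\ W\in X.
\end{equation}

If not, there are $V_{1,n},V_{2,n}\in\cV$ and $W_n\in X$ with
\[
\norm{W_n}_{-1-\alpha}=1,\qquad\norm{W_n}_{-1}\le1/\epsilon,\qquad\cE^0(W_n)\le1/n.
\]
The class $\cV$ is compact in $C^\infty$, and $X$ embeds compactly in $H^{-1-\alpha}$.
Along a subsequence, $V_{j,n}\to V_j\in\cV$, and $W_n\to W\in X$ in $H^{-1-\alpha}$ with $W\ne0$.
The continuity noted after \eqref{eq:crude} gives $\cE^0(W)=0$ for the pair $V_1,V_2$.
This contradicts Lemma~\ref{lem:inj-int} or Lemma~\ref{lem:inj-far}, and proves \eqref{eq:ehrling}.

Insert \eqref{eq:ehrling}, with $\epsilon$ small, in \eqref{eq:fredholm}.
For $K\ge K_2$ we obtain
\[
\norm W_{-1}\le C\bigl(\cE(W)+\cT_K(W)\bigr).
\]
Now take $W=V_1-V_2$.
The a priori bounds give $\cT_K(W)\le C_sK^{-s}$ for every $s$, which proves \eqref{eq:main} for finite $K\ge K_2$.
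For $K<K_2$ it follows from the a priori bound by enlarging $C_s$.
The case $K=\infty$ follows by letting $K\to\infty$.

For $\alpha>1/2$, the reverse inequality is proved one direction at a time.
On $(K_1,\infty)$ it follows from \eqref{eq:born} and \eqref{eq:far-error} for far fields, and from \eqref{eq:w0} and \eqref{eq:int-error} for intensities.
On $[K_0,K_1]$ it follows from \eqref{eq:crude}.

For Theorem~\ref{thm:far}(iii), apply Proposition~\ref{prop:fredholm} to $\{d_1,d_2,d_3\}$ and fix $\epsilon$ as above.
Suppose that, for every $n$, inequality \eqref{eq:ehrling} fails with $\cD=\{d_1,\dots,d_n\}$ and $C_\epsilon=n$.
The same compactness argument produces a nonzero $W\in X$ whose far-field data vanish for every $d_j$.
By Lemma~\ref{lem:inj-far}, $\widehat W$ vanishes on the infinitely many planes $d_j^\perp$, which is impossible.
So \eqref{eq:ehrling} holds for some $n\ge3$, and the proof ends as before.
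\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every fractional order, a smooth potential of arbitrary size is determined with Lipschitz stability by the multifrequency intensities of three plane waves, and one wave suffices for $\alpha>1/2$.
For irrational orders the same holds for far-field patterns, and one incident direction already gives uniqueness.
Both injectivity arguments use features that disappear at $\alpha=1$: the algebraic tail of the Green function, and a ray of real plane waves on which the equation is elliptic.
The latter also gives uniqueness for bounded refractive indices and potentials.

The fixed angle problem for rational orders and the backscattering problem are not settled here.
Neither are stability from one direction for $\alpha\le1/2$ and stability for nonsmooth coefficients.

\end{document}
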